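\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\fq{{\mathbb F}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\G{{\rm G}}
\def\K{{\rm K}}
\def\L{{\rm L}}
\def\F{{\rm F}}
\def\E{{\mathbf E}}
\def\CC{{\mathbf C}}
\def\GG{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\O{{\mathcal O}}
\def\Gal{{\rm Gal}}
\def\rd{{\rm rd}}

\begin{document}

\title[Totally real towers of prime power discriminant]{Totally real towers of prime power discriminant and bounded root discriminant}
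\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ with index of irregularity at least $2$, we construct an infinite tower of totally real number fields, ramified only at $p$, with root discriminant less than $p^3$. More generally, a finitely ramified pro-$p$ extension with Golod--Shafarevich Galois group contains an infinite subextension of bounded root discriminant, however wild its ramification.
\end{abstract}

\maketitle

Let $\rd_\L=|{\rm disc}\,\L|^{1/[\L:\Q]}$ denote the root discriminant of a number field $\L$. An infinite algebraic extension of $\Q$ is \emph{asymptotically good} if the number fields it contains have bounded root discriminant. For which finite sets $S$ of places of $\Q$ is there such an extension unramified outside $S$? Hajir, Maire and Ramakrishna \cite{HMR} settled the case $S=\{p,\infty\}$ for every prime $p$, by finding a field of $p$-power discriminant with an infinite class field tower. They left open the case $S=\{p\}$, in which all fields must be totally real. They record two examples, $p=39345017$ (due to Schoof \cite{Schoof}) and $p=298615687$.

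Write $i(p)$ for the index of irregularity of $p$, the number of Bernoulli numbers among $B_2,B_4,\dots,B_{p-3}$ with numerator divisible by $p$. Our first result is:

\begin{Theorem}\label{A}
Let $p$ be a prime with $i(p)\geq2$. There is an infinite totally real Galois extension of $\Q$, ramified only at $p$, in which every number field has root discriminant less than $p^3$.
\end{Theorem}

The first such prime is $157$. There are $9\,472\,763$ of them below $2^{31}$ \cite{HHO}, and their expected density is $1-\frac32e^{-1/2}$, about $9\%$.

For these primes a large totally real pro-$p$ extension is easy to find. The difficulty is to bound its wild ramification. In \cite{Cutting} and \cite{HMR} this is done by passing to a quotient in which the decomposition groups at $p$ are finite. That is impossible here whenever Vandiver's conjecture holds for $p$, because the inertia group is then the whole Galois group. One can instead kill the higher ramification groups, as in Hajir--Maire \cite{HM}, but they showed that the relation ranks of the resulting groups can be unbounded. We prove that wild ramification can nevertheless always be bounded, with no local hypothesis. (The Golod--Shafarevich condition is recalled in \S\ref{ss:GS}.)

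\begin{Theorem}\label{B}
Let $\K$ be a number field and $\F/\K$ a pro-$p$ extension ramified at finitely many places. If $\Gal(\F/\K)$ is a Golod--Shafarevich group, then $\F/\K$ has an asymptotically good Galois subextension.
\end{Theorem}

This settles the pro-$p$ form of the opening question in the wild case, over any base field. Let $\K_S$ be the maximal pro-$p$ extension of $\K$ which is unramified outside $S$ and in which real places stay real, and put $\G_S=\Gal(\K_S/\K)$.

\begin{Corollary}\label{C}
Let $S$ be a finite set of primes of $\K$ containing those above $p$. Then $\K_S/\K$ has an asymptotically good Galois subextension if and only if $\G_S$ has infinite derived length. This holds for every $p$ when $\K$ has a complex place.
\end{Corollary}

It also gives an approximate form of Theorem~\ref{A} for all primes.

\begin{Corollary}\label{D}
For every prime $p$ and every $\varepsilon>0$, there is an asymptotically good totally real extension of $\Q$, ramified only at $p$ and one other prime, in which the prime-to-$p$ part of the root discriminant stays below $1+\varepsilon$.
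\end{Corollary}

The proof uses the cutting strategy of \cite{Cutting}, but the new relations are elements of the completed group algebra rather than of the group. We encode the local Galois action by a Laurent series with coefficients in this algebra, and show that the depth of the coefficient of $T^{-n}$ grows at least linearly with $n$. Killing all the far polar coefficients of the series and of its inverse therefore costs almost nothing in the Golod--Shafarevich inequality. Together with one more relation, this bounds the ramification.

Two points remain open. It is not known that $i(p)\ge2$ for infinitely many $p$. Also, Theorem~\ref{A} does not produce unramified towers, so it does not decide whether every $p$ admits a totally real field of $p$-power discriminant with an infinite Hilbert class field tower, as asked in \cite{HMR}.

\section{The ingredients}

\subsection{On the ranks of $\G_S$}

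Let $\K$ have $r_2$ complex places, and let $S$ be a finite set of primes containing those above $p$. Write $d$ and $r$ for the generator and relation ranks of $\G_S$.

\begin{theo}[Shafarevich, Koch]\label{SK}
Let $s$ be the number of $\p\in S$ with $\mu_p\subset\K_\p$, decreased by $1$ if $\mu_p\subset\K$. Then $d$ is finite, and
$$d\geq r_2+1+s,\qquad r\leq d-r_2-1.$$
\end{theo}

\begin{proof}
See \cite[Chapter 11]{Koch}.
\end{proof}

\begin{lemm}\label{irregular}
If $p$ is odd, $\K=\Q(\zeta_p)^+$ and $S$ consists of the prime above $p$, then $d\geq1+i(p)$.
\end{lemm}

\begin{proof}
Let ${\rm Cl}$ be the class group of $\Q(\zeta_p)$, and let $W$ be the Kummer group of the maximal elementary abelian $p$-extension of $\Q(\zeta_p)$ unramified outside $p$. Complex conjugation inverts $\mu_p$, so $d=\dim W^-$. The prime above $p$ is principal, so there is an exact sequence
$$1\to\Z[\zeta_p,1/p]^\times\otimes\fq_p\to W\to{\rm Cl}[p]\to1.$$
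The minus part of the left term contains the nontrivial class of $\zeta_p$, and $\dim{\rm Cl}[p]^-\geq i(p)$ by Ribet's theorem \cite{Ribet}.
\end{proof}

\subsection{On higher ramification}

Put $\GG=\Gal(\overline\Q_p/\Q_p)$. Superscripts denote ramification groups in the upper numbering of \cite[Chapter IV]{Serre}. For $u\ge0$, we say that an algebraic extension of $\Q$ has \emph{breaks at most $u$} if its image under every embedding into $\overline\Q_p$ is fixed by $\GG^x$ for all $x>u$. This property passes to subfields, conjugates and composita, hence to Galois closures.

\begin{lemm}[compare {\cite[Theorem 4.2]{HM}}]\label{rd}
Let $\L/\K$ be a finite subextension of a pro-$p$ extension in which only the primes of a finite set $S$, and possibly real places, ramify. Suppose that $\L$ has breaks at most $u$. Then the $p$-part of $\rd_\L$ is less than $p^{u+1}$. Its prime-to-$p$ part is at most that of $\rd_\K$ multiplied by $\prod_{\q\in S,\ \q\nmid p}{\rm N}\q^{1/[\K:\Q]}$.
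\end{lemm}

\begin{proof}
Let $\Delta$ be the group of the Galois closure over $\Q_p$ of a $p$-adic completion of $\L$. The different of this closure has $p$-adic valuation $\int_{-1}^\infty(1-|\Delta^x|^{-1})\,dx<u+1$, which gives the first claim. The second holds because $\L/\K$ is tame away from $p$.
\end{proof}

We bound breaks by means of the following criterion.

\begin{theo}[Fontaine]\label{Fontaine}
Let $\mathbf L/\E$ be a finite Galois extension of nonarchimedean local fields, $\pi$ a uniformizer of $\E$, and $\mu\geq1$ an integer. Suppose that $\mathbf L$ embeds over $\E$ into every algebraic extension $\mathbf F/\E$ for which there is an $\O_\E$-algebra homomorphism $\O_{\mathbf L}\to\O_{\mathbf F}/\pi^\mu$. Then $\Gal(\mathbf L/\E)^\mu=1$.
\end{theo}

\begin{proof}
See \cite[Proposition 1.5]{Fontaine} and \cite{Yoshida}. The upper numbering there exceeds ours by $1$.
\end{proof}

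Let $\chi:\GG\to\Z_p^\times$ be the cyclotomic character and $\HH$ its kernel. Recall that $\chi(\GG^x)=1+p^{\lceil x\rceil}\Z_p$ for $x>0$. Put $\E_0=\fq_p((T))$. Let $\overline\E$ be an algebraic closure of $\E_0$, with valuation $v$ normalized by $v(T)=1$, and let $\E^s\subset\overline\E$ be the separable closure.

\begin{theo}[Fontaine--Wintenberger]\label{norms}
The group $\GG$ acts on $\E^s$ by isometric field automorphisms, continuously for the valuation topology, with $g(1+T)=(1+T)^{\chi(g)}$. This action identifies $\HH$ with $\Gal(\E^s/\E_0)$. For the ramification filtration of the latter group,
$$\HH\cap\GG^u=\HH^{\,p^u-1}\qquad\text{for every integer }u\geq1.$$
\end{theo}

\begin{proof}
This is the theory of the field of norms of $\Q_p(\mu_{p^\infty})/\Q_p$; see \cite[\S3]{Wintenberger}, in particular Corollaire 3.3.6. The Herbrand function $\psi$ of this extension satisfies $\psi(u)=p^u-1$ at positive integers.
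\end{proof}

\subsection{Cutting in the group algebra}

\subsubsection{The Golod--Shafarevich inequality}\label{ss:GS}

Let $\G$ be a finitely generated pro-$p$ group, $\Lambda=\fq_p[[\G]]$, and $I$ the augmentation ideal. The \emph{depth} of $x\in\Lambda$ is $\omega(x)=\sup\{n: x\in I^n\}$. For a countable set $R\subset I$ and $0<t<1$, put
$$R(t)=\sum_{x\in R}t^{\omega(x)}.$$
If $J$ is the closed two-sided ideal generated by $R$, we write $\G/\!\!/R$ for the image of $\G$ in $(\Lambda/J)^\times$. It is a pro-$p$ quotient of $\G$.

The completed group algebra of a free pro-$p$ group of rank $d$ is $\fq_p\langle\langle X_1,\dots,X_d\rangle\rangle$, and depth there is the least degree of a nonzero term. To a presentation of $\G$ with $d$ generators and relators $f_i$ we attach the series $\Phi(t)=1-dt+\sum_it^{\omega(f_i-1)}$. We call $\G$ a \emph{Golod--Shafarevich group} if $\Phi(t)<0$ for some presentation and some $t\in(0,1)$.

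\begin{theo}[Golod--Shafarevich, Vinberg]\label{GSV}
Let $R$ be a countable subset of the maximal ideal of $\fq_p\langle\langle X_1,\dots,X_d\rangle\rangle$. If $1-dt+R(t)<0$ for some $t\in(0,1)$, then the quotient by the closed two-sided ideal generated by $R$ is infinite.
\end{theo}

\begin{proof}
See \cite{Vinberg} or \cite[\S2]{Ershov}.
\end{proof}

We return from algebras to groups in the manner of Golod \cite{Golod}.

\begin{coro}\label{cut}
Let $R\subset I$ be countable. If $\Phi(t)+R(t)<0$ for some $t\in(0,1)$, then $\G/\!\!/R$ is infinite.
\end{coro}

\begin{proof}
Lift each element of $R$ to an element of the same depth in $\fq_p\langle\langle X_1,\dots,X_d\rangle\rangle$. These lifts and the $f_i-1$ present $\Lambda/J$, which is therefore infinite. The group $\G/\!\!/R$ spans a dense subspace of $\Lambda/J$.
\end{proof}

\subsubsection{An Artin--Schreier estimate}

For the rest of this section fix a finite extension $k$ of $\Q_p$. Put
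$$\GG_k=\Gal(\overline\Q_p/k),\qquad\HH_k=\HH\cap\GG_k,\qquad\E=(\E^s)^{\HH_k}.$$
Thus $\E=\fq_{p^f}((\pi))$ is a finite separable extension of $\E_0$, of degree $ef$ where $v(\pi)=1/e$. The group $\GG_k$ acts on $\E$ through $\chi$. Write $\wp(y)=y^p-y$.

The next lemma rests on the bounded inverse of $\gamma-1$ on a complement to the $p$-th powers, an estimate familiar from Cherbonnier--Colmez \cite{CC}.

\begin{lemm}\label{AS}
There exist $\gamma\in\GG_k$, an additive subgroup $\CC\subset\E$ and an integer $c\geq1$ such that:
\begin{enumerate}
\item[(a)] $\E=\CC+\wp(\E)$;
\item[(b)] if $x\in\CC$, $y\in\E$, $N\geq0$ and $v(\gamma x-x-\wp(y))\geq-N$, then $v(x)$ and $v(y^p)$ are at least $-N-c$.
\end{enumerate}
If $p$ is odd and $k=\Q_p(\zeta_p)$, one can take $c=2p$.
\end{lemm}

\begin{proof}
We first choose $j\geq1$ and $\gamma\in\GG_k$ with $\chi(\gamma)=1+p^j$ and
\begin{equation}\label{close}
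v(\gamma y-y)>v(y)+p^{j-1}\qquad\text{for all }y\in\E^\times.
\end{equation}
Elements $\gamma$ with $\chi(\gamma)=1+p^j$ exist for all large $j$, and they satisfy $\gamma T-T=(1+T)T^{p^j}$. Let $g$ be the minimal polynomial of $\pi$ over $\E_0$. Then $g(\gamma\pi)=(g-\gamma g)(\gamma\pi)$ has valuation at least $p^j$. By continuity, for large $j$ the element $\gamma$ fixes $\fq_{p^f}$, and $\gamma\pi$ is closer to $\pi$ than any other root of $g$ is. Hence $v(\gamma\pi-\pi)\geq p^j-v(g'(\pi))$, and so
$$v(\gamma y-y)\geq v(y)+p^j-v(\pi g'(\pi))\qquad\text{for all }y\in\E.$$
This gives \eqref{close} for large $j$. If $p$ is odd and $k=\Q_p(\zeta_p)$, then $\E=\E_0$ and $j=1$ works, since $v(\gamma T/T-1)=p-1>1$.

As $\E/\E_0$ is separable, each $x\in\E$ can be written uniquely as $\sum_{i=0}^{p-1}(1+T)^ix_i^p$ with $x_i\in\E$. Put $w(x)=\min_iv(x_i^p)$. All norms on a finite-dimensional space over the complete field $\E^p$ are equivalent, so for some integer $\delta\geq1$,
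\begin{equation}\label{vw}
v(x)-(p-1)\delta\leq w(x)\leq v(x)\qquad\text{for all }x\in\E.
\end{equation}
For $\E=\E_0$ we can take $\delta=1$, because the $(1+T)^i$ form a basis of $\fq_p[[T]]$ over $\fq_p[[T^p]]$. Set
$$\E'=\{x\in\E:x_0=0\},\qquad\CC=\E'+\{b\in\E:v(b)\geq-\delta\},\qquad c=p\delta+p^j.$$

(a) We have $x\equiv x_0$ modulo $\E'+\wp(\E)$. If $v(x)<-\delta$, then $v(x_0)>v(x)$ by \eqref{vw}. After finitely many such replacements the valuation is at least $-\delta$.

(b) For $x\in\E'$ we have
$$\gamma x-x=\sum_{i=1}^{p-1}(1+T)^i\Big((1+T^{p^{j-1}})^i\,\gamma x_i-x_i\Big)^p.$$
By \eqref{close}, the $i$-th bracket has valuation exactly $v(x_i)+p^{j-1}$. Thus $\gamma x-x\in\E'$ and $w(\gamma x-x)=w(x)+p^j$.

Now let $x,y,N$ be as in (b), and write $x=x'+b$ with $x'\in\E'$ and $v(b)\geq-\delta$. The element $z=\gamma x'-x'-y^p+y$ has $v(z)\geq-N-\delta$. By \eqref{vw},
$$\min\{w(x')+p^j,\ v(y^p)\}=w(z-y)\geq\min\{-N-\delta,\ v(y)\}-(p-1)\delta.$$
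If $v(y)<-N-\delta$, this gives $pv(y)\geq v(y)-(p-1)\delta$, so $v(y)\geq-\delta$, a contradiction. The right side therefore equals $-N-p\delta$. Since $v(x')\geq w(x')$ and $v(b)\geq-c$, both bounds follow.
\end{proof}

\subsubsection{Linear growth of poles}

Fix also a continuous homomorphism $\rho:\GG_k\to\G\subset1+I$. For a subfield $\Omega\subset\E^s$, put $\Lambda_\Omega=\varprojlim_n\Omega\otimes_{\fq_p}\Lambda/I^n$.

Choose elements $b_\alpha\in\Lambda$, each with a \emph{level} $n\geq0$, such that those of level $n$ lie in $I^n$ and map to a basis of $I^n/I^{n+1}$. In level $0$ take the element $1$. The elements of $\Lambda_\Omega$ are then the formal sums $\sum x_\alpha b_\alpha$ with $x_\alpha\in\Omega$. The group $\GG_k$ and the Frobenius $\varphi:x\mapsto x^p$ act on the coefficients $x_\alpha$. They give commuting ring endomorphisms of $\Lambda_{\E^s}$ which fix $\Lambda$.

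The normalization in the following proof is modeled on Abrashkin's nilpotent Artin--Schreier theory \cite{Abrashkin}. The conclusion is an analogue, with noncommutative coefficients, of the overconvergence theorem of \cite{CC}.

\begin{prop}\label{linear}
There is $U\in\Lambda_{\E^s}^\times$ such that $h(U)=U\rho(h)$ for all $h\in\HH_k$, and such that $P=\varphi(U)U^{-1}$ has the following property. For each $n\ge0$, the coefficients of level $n$ of $P$ and of $P^{-1}$ lie in $\E$ and have valuation at least $-2cn$.
\end{prop}

\begin{proof}
We first construct $U\equiv1\bmod I$, level by level, so that $h(U)=U\rho(h)$ and all coefficients of $P-1$ lie in $\CC$.

Suppose that a finite sum $U_n$ has these properties modulo $I^n$; we start with $U_1=1$. Then $h\mapsto h(U_n)-U_n\rho(h)$ defines a continuous cocycle of $\HH_k$ with values in $\E^s\otimes I^n/I^{n+1}$. By the additive form of Hilbert's Theorem 90, we can add a term of level $n$ to $U_n$ so that $h(U_n)\equiv U_n\rho(h)\bmod I^{n+1}$. Then $\varphi(U_n)U_n^{-1}$ is $\HH_k$-invariant modulo $I^{n+1}$, so its coefficients of level $n$ lie in $\E$. Adding to $U_n$ a further term $yb_\alpha$ of level $n$, with $y\in\E$, preserves the congruence and changes $\varphi(U_n)U_n^{-1}$ by $\wp(y)b_\alpha$ modulo $I^{n+1}$. By Lemma~\ref{AS}(a) we can thus move the coefficients of level $n$ into $\CC$. This gives $U_{n+1}$, and we let $U$ be the limit.

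Next put $M=\gamma(U)\rho(\gamma)^{-1}U^{-1}$. For $h\in\HH_k$ we have $h\gamma(U)=\gamma(U)\rho(\gamma^{-1}h\gamma)$, so $h(M)=M$. Hence $M\in\Lambda_\E$ and $M\equiv1\bmod I$. Moreover
$$\varphi(M)P=\gamma(\varphi U)\rho(\gamma)^{-1}U^{-1}=\gamma(P)M.$$
Writing $P=1+P'$ and $M=1+M'$, this becomes
\begin{equation}\label{commute}
\gamma(P')-P'-\big(\varphi(M')-M'\big)=\varphi(M')P'-\gamma(P')M'.
\end{equation}

Let $P'=\sum x_\alpha b_\alpha$ and $M'=\sum y_\alpha b_\alpha$. We claim that for $\alpha$ of level $n\geq1$, the valuations of $x_\alpha$, $y_\alpha^p$ and $y_\alpha$ are at least $-(2n-1)c$. Assume this in levels below $n$. The coefficient of $b_\alpha$ on the right of \eqref{commute} is an $\fq_p$-linear combination of products of two coefficients, of levels $n_1,n_2\geq1$ with $n_1+n_2\leq n$. So its valuation is at least $-(2n-2)c$; for $n=1$ it is zero. The coefficient on the left is $\gamma x_\alpha-x_\alpha-\wp(y_\alpha)$, with $x_\alpha\in\CC$. Lemma~\ref{AS}(b) gives the bound for $x_\alpha$ and $y_\alpha^p$, and hence for $y_\alpha$. This proves the claim.

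The elements whose coefficients of level $n$ have valuation at least $-2cn$, for every $n$, form a closed subring of $\Lambda_\E$. It contains $P'$, so it contains $P$ and $P^{-1}=\sum_{m\geq0}(-P')^m$.
\end{proof}

\subsubsection{Bounded poles give bounded ramification}

Let $B$ be a nonzero quotient of $\Lambda$ by an open two-sided ideal. For $Z\in\overline\E\otimes B$, let $v(Z)$ be the least valuation of a coordinate of $Z$ in an $\fq_p$-basis of $B$. This does not depend on the basis, and
$$v(ZZ')\geq v(Z)+v(Z'),\qquad v(\varphi Z)=p\,v(Z).$$
We keep the names $U$ and $P$ for their images in $\overline\E\otimes B$. The next argument is Fontaine's \cite{Fontaine}, in the form used for $\varphi$-modules of finite height (see for instance \cite{CL}). What matters here is that the bound is independent of $B$.

\begin{lemm}\label{bounded}
Let $a\geq1$ be an integer, and suppose that $v(P)$ and $v(P^{-1})$ are at least $-(p-1)a$ in $\E\otimes B$. Put $\mu=2pae+1$. Then $\rho(h)=1$ in $B$ for all $h\in\Gal(\E^s/\E)^\mu$.
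\end{lemm}

\begin{proof}
Let $\mathbf L$ be generated over $\E$ by the coordinates of $U$. Since $h(U)=U\rho(h)$, it is the fixed field of the kernel of $\HH_k\to B^\times$. From $\varphi(U)=PU$ and $\varphi(U^{-1})=U^{-1}P^{-1}$ we get $v(U^{\pm1})\geq-a$. Hence
$$X=T^aU,\qquad Y=T^aU^{-1},\qquad Q=T^{(p-1)a}P$$
have integral coordinates. They satisfy $\varphi(X)=QX$, $XY=T^{2a}$ and $v(Q^{-1})\geq-2(p-1)a$.

We check the hypothesis of Theorem~\ref{Fontaine}. Let $\O_{\mathbf L}\to\O_{\mathbf F}/\pi^\mu$ be an $\O_\E$-algebra homomorphism, with $\mathbf F\subset\overline\E$. Lift the images of $X$ and $Y$ to $\tilde X,\tilde Y\in\O_{\mathbf F}\otimes B$, and replace $\mathbf F$ by the finite extension of $\E$ generated by their coordinates. As $v(\pi^\mu)>2pa$, both $\varphi(\tilde X)-Q\tilde X$ and $\tilde X\tilde Y-T^{2a}$ have valuation greater than $2pa$. Define
$$Z_0=Q^{-1}\big(\varphi(\tilde X)-Q\tilde X\big),\qquad Z_{n+1}=Q^{-1}\varphi(Z_n).$$
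Then $v(Z_0)>2a$ and $v(Z_{n+1})-2a\geq p\,(v(Z_n)-2a)$. So $X_1=\tilde X+\sum_{n\ge0}Z_n$ converges in $\mathbf F\otimes B$, and $\varphi(X_1)=QX_1$. Also $v(X_1\tilde Y-T^{2a})>2a$, so $X_1$ is invertible.

The unit $X^{-1}X_1$ of $\overline\E\otimes B$ is fixed by $\varphi$, and hence lies in $B^\times$. Therefore $X\in\mathbf F\otimes B$, which means that $\mathbf L\subset\mathbf F$. Theorem~\ref{Fontaine} now gives $\Gal(\mathbf L/\E)^\mu=1$.
\end{proof}

\subsubsection{Cutting the ramification groups}

\begin{prop}\label{local}
Let $0<t<1$ and $\varepsilon>0$. There are a number $u_0\ge0$ and a countable set $R\subset I$ with $R(t)<\varepsilon$ such that, for every $x>u_0$, the group $\GG^x$ lies in $\GG_k$ and has trivial image in $\G/\!\!/R$.

If $k=\Q_p(\zeta_p)$, $p\geq157$, $t=11/20$ and $\varepsilon=1/50$, one can take $u_0=2$.
\end{prop}

\begin{proof}
Let $\beta_1,\dots,\beta_f$ be a basis of $\fq_{p^f}$ over $\fq_p$. Expand each coefficient of $P^{\pm1}$ as a Laurent series in $\pi$ and collect terms:
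$$P^{\pm1}=\sum_{i\in\Z}\ \sum_{s=1}^f\beta_s\pi^{-i}P^\pm_{i,s},\qquad P^\pm_{i,s}\in\Lambda.$$
For each $n\geq1$ there are $4cef$ elements $P^\pm_{i,s}$ with $2c(n-1)<i/e\leq2cn$. By Proposition~\ref{linear} they have no terms of level less than $n$, so they lie in $I^n$.

Let $m,l\geq1$ be integers. Choose an integer $a$ with $(p-1)a\geq2cm$, and put $\mu=2pae+1$. Choose an integer $u\geq2$ with $\GG^u\subset\GG_k$ and $p^u-1\geq\mu$, and an element $\sigma\in\GG^u$ with $\chi(\sigma)=1+p^u$. Set
$$R=\big\{P^\pm_{i,s}\ :\ i/e>2cm\big\}\ \cup\ \big\{\rho(\sigma)^{p^l}-1\big\}.$$
The last element equals $(\rho(\sigma)-1)^{p^l}$. Hence
\begin{equation}\label{cost}
R(t)\leq4cef\,\frac{t^{m+1}}{1-t}+t^{p^l},
\end{equation}
which is less than $\varepsilon$ when $m$ and $l$ are large.

Let $J$ be the closed two-sided ideal generated by $R$. In each $B=\Lambda/(J+I^n)$ we have $v(P^{\pm1})\geq-2cm\geq-(p-1)a$. By Lemma~\ref{bounded}, the group $\Gal(\E^s/\E)^\mu$ has trivial image in every such $B^\times$, and so in $\G/\!\!/R$. By Theorem~\ref{norms},
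$$\HH\cap\GG^u=\HH_k\cap\HH^{\,p^u-1}\subset\HH_k\cap\HH^\mu=\Gal(\E^s/\E)^{\psi_{\E/\E_0}(\mu)}\subset\Gal(\E^s/\E)^\mu,$$
where we used $\psi_{\E/\E_0}(\mu)\geq\mu$. Thus both $\HH\cap\GG^u$ and $\sigma^{p^l}$ have trivial image in $\G/\!\!/R$.

Put $u_0=u+l-1$, and let $x>u_0$. Then $\GG^x\subset\GG^u$, and $\chi(\GG^x)$ lies in $1+p^{u+l}\Z_p$, which is topologically generated by $\chi(\sigma^{p^l})$. So $\GG^x$ lies in the closed subgroup generated by $\sigma^{p^l}$ and $\HH\cap\GG^u$. This proves the first assertion.

For the second, we have $e=f=1$ and $c=2p$. Take
$$a=\frac{p-1}2,\qquad m=\Big\lfloor\frac{(p-1)^2}{8p}\Big\rfloor,\qquad l=1,\qquad u=2.$$
These choices are allowed: $4pm\leq(p-1)a$, $\mu=p^2-p+1\leq p^2-1$, and $\GG^2\subset\GG_k$ because $k/\Q_p$ is tame. They give $u_0=2$. The integer $n=m+1$ exceeds $(p-2)/8$, so $n\geq20$ and $p<8n+2$. For $t=11/20$, the sequence $(8n+2)t^n$ decreases for $n\geq20$, and $t^{20}<6.5\cdot10^{-6}$. By \eqref{cost},
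$$R(t)\leq\frac{8\cdot162\cdot6.5\cdot10^{-6}}{0.45}+t^{157}<\frac1{50}.\qedhere$$
\end{proof}

\section{Proofs}

\begin{prop}\label{global}
Under the hypotheses of Theorem~\ref{B}, there is an infinite Galois subextension $\L_\infty/\K$ of $\F/\K$ with breaks at most $u_0$, for some $u_0$.
\end{prop}

\begin{proof}
Put $\G=\Gal(\F/\K)$, and choose a presentation and $t\in(0,1)$ with $\Phi(t)<0$. For each prime $\p\mid p$ of $\K$, fix an embedding $\iota_\p:\F\to\overline\Q_p$ inducing $\p$. It gives a homomorphism $\rho_\p:\GG_{\K_\p}\to\G$. Apply Proposition~\ref{local} to each $\rho_\p$ with $\varepsilon=|\Phi(t)|/[\K:\Q]$. Let $R$ be the union of the resulting sets, and $u_0$ the largest of the resulting bounds.

Then $\Phi(t)+R(t)<0$, so $\G/\!\!/R$ is infinite by Corollary~\ref{cut}. Let $\L_\infty/\K$ be the corresponding Galois extension. By construction $\iota_\p(\L_\infty)$ is fixed by $\GG^x$ for all $x>u_0$. The image of any embedding of $\L_\infty$ into $\overline\Q_p$ is a $\GG$-conjugate of some $\iota_\p(\L_\infty)$, and $\GG^x$ is normal in $\GG$. Hence $\L_\infty$ has breaks at most $u_0$.
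\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Combine Proposition~\ref{global} with Lemma~\ref{rd}.
\end{proof}

The remaining proofs use one observation. Suppose that $S$ contains the primes above $p$ and that $\G_S$ has generator rank $d\geq3$. The relators of a minimal presentation have depth at least $2$, and $r\leq d-1$ by Theorem~\ref{SK}. So for $1/2<t<1$,
\begin{equation}\label{three}
\Phi(t)\leq1-dt+(d-1)t^2=(1-t)\big(1-(d-1)t\big)\leq(1-t)(1-2t)<0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}]
Since $i(p)\geq2$, we have $p\geq157$ by the tables in \cite{Washington}. Let $\K=\Q(\zeta_p)^+$, and let $S$ consist of its unique prime above $p$. By Lemma~\ref{irregular} we have $d\geq3$. So \eqref{three} gives $\Phi(t)\leq-9/200$ at $t=11/20$.

Apply the second part of Proposition~\ref{local} to the homomorphism $\GG_{\Q_p(\zeta_p)}\to\G_S$ given by an embedding of $\K_S$ into $\overline\Q_p$. The resulting set $R$ satisfies $\Phi(t)+R(t)<-9/200+1/50<0$. As in Proposition~\ref{global}, we obtain an infinite subextension of $\K_S/\K$ with breaks at most $2$. Its Galois closure over $\Q$ also has breaks at most $2$. This closure lies in $\K_S$, because $\K_S/\Q$ is Galois, so it is totally real and ramified only at $p$. By Lemma~\ref{rd}, its number fields have root discriminant less than $p^3$.
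\end{proof}

The first primes covered by Theorem~\ref{A} are the following.
$$\begin{array}{c|ccccc}
p&157&353&379&467&491\\ \hline
n\leq p-3\text{ even with }p\mid B_n&62,\ 110&186,\ 300&100,\ 174&94,\ 194&292,\ 336,\ 338
\end{array}$$

\begin{proof}[Proof of Corollary~\ref{C}]
Suppose first that some open subgroup of $\G_S$ needs at least three generators, and let $\K'$ be its fixed field. This subgroup is the group $\G_S$ of $\K'$, so it is Golod--Shafarevich by \eqref{three}. Proposition~\ref{global} gives an infinite subextension of $\K_S/\K'$ with bounded breaks. Its Galois closure over $\K$ lies in $\K_S$ and has bounded breaks, so it is asymptotically good by Lemma~\ref{rd}. This case occurs whenever $r_2\geq1$: by Theorem~\ref{SK}, a subgroup of index $p$ then needs at least $pr_2+1\geq3$ generators.

Otherwise every open subgroup of $\G_S$ is generated by two elements. Then $\G_S$ has an open normal uniform subgroup of dimension at most $2$ \cite[Chapter 4]{DDMS}. Such a subgroup is metabelian, so $\G_S$ has finite derived length.

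It remains to show that finite derived length rules out an asymptotically good Galois subextension (see \cite{Leshin} for a stronger result). Let $\L_\infty/\K$ be an infinite Galois subextension. The last open term of the derived series of its Galois group is finitely generated with infinite abelianization. So $\L_\infty$ contains a $\Z_p$-extension of a number field. The conductors of its layers are unbounded, because ray class groups are finite. At least half of the characters of each layer are faithful, so the conductor--discriminant formula shows that the root discriminants are unbounded too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
For $m\geq1$, let $\K$ be the layer of degree $p^m$ of the cyclotomic $\Z_p$-extension of $\Q$. Let $q$ be the least prime congruent to $1$ modulo $p^{m+2}$. It splits completely in $\K$, and $\log q=O(m\log p)$ by Linnik's theorem. Let $S$ consist of the prime above $p$ and two primes above $q$.

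In Theorem~\ref{SK} we have $s\geq2$, for $p=2$ as well as for odd $p$, so $d\geq3$. By \eqref{three} and Theorem~\ref{B}, the totally real field $\K_S$ contains an asymptotically good extension. By Lemma~\ref{rd}, the prime-to-$p$ part of the root discriminant in this extension is at most $q^{2/p^m}$. This tends to $1$ as $m\to\infty$.
\end{proof}

\begin{rema}
Let $\K=\Q(\zeta_p)^+$, with $S$ the prime above $p$. Suppose that $p$ does not divide the class number of $\K$, as has been verified for $p<2^{31}$ \cite{HHO}. The inertia group then maps onto the Frattini quotient of $\G_S$, so it equals $\G_S$. Thus the tower of Theorem~\ref{A} is totally ramified at $p$, and every finite extension of $\K$ inside it has class number prime to $p$. No choice of relations making the local groups finite could have produced it.
\end{rema}

\begin{rema}
For the same $\K$ and $S$, the hypothesis $i(p)\geq2$ is sharp when $p<2^{31}$. Let $\K_\infty$ be the cyclotomic $\Z_p$-extension of $\K$. By Kummer duality \cite[\S13.5]{Washington}, the abelianization of $\Gal(\K_S/\K_\infty)$ is $\Z_p^{\lambda^-}$, where $\lambda^-$ is the minus Iwasawa invariant of $\Q(\zeta_p)$. In this range $\lambda^-=i(p)$ \cite{HHO}. If $i(p)\leq1$, then $\G_S$ is metabelian, and by Corollary~\ref{C} the extension $\K_S/\K$ has no asymptotically good Galois subextension. A Galois tower for such a prime would have to come from outside the pro-$p$ extensions of $\Q(\zeta_p)^+$.
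\end{rema}

\end{document}
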